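\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Eps}{\mathcal{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

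\begin{document}

\title{Minimal Lax pairs for difference Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will show that the ranks $3,4,6$ of Boalch's Lax pairs for the difference Painlev\'e equations of types $E_6,E_7,E_8$ are optimal. Every differential Lax pair of smaller rank is fake, whatever its singularities and whatever the parameters. Among systems with regular singularities we prove the corresponding result in all dimensions, for star-shaped quivers with an indivisible dimension vector in the fundamental region.
\end{abstract}

\maketitle

\section{Introduction}

In Sakai's theory \cite{Sakai01} a discrete Painlev\'e equation is a translation in an affine Weyl group, acting on a family of rational surfaces. A (differential) \emph{Lax pair of rank $n$} for it consists of an $n\times n$ linear system $d/dz-A$ and an invertible matrix $R$, both rational in the dependent variables,  such that one step $\sigma$ of the nonlinear equation is the gauge transformation
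\begin{equation}\label{eq: lax}
\sigma(A)=RAR^{-1}+\frac{dR}{dz}R^{-1}.
\end{equation}
The monodromy data are then conserved quantities. They carry no information if the gauge equivalence class of the system is the same for all general values of the dependent variables, and in that case we call the pair \emph{fake} (cf.\ \cite{ButlerHay}).

Most of the additive equations in Sakai's list have Lax pairs of rank two, which they inherit from the differential Painlev\'e equations. For the three others, with symmetry of types $E_6,E_7,E_8$, Boalch \cite{Boalch} found Fuchsian Lax pairs of ranks $3,4,6$, solving a problem posed in \cite{Sakai07}. These have since been made explicit in \cite{DST,DT,Matsumoto}, and Rains \cite{Rains} has constructed infinite series of further Lax pairs. If the linear problem is allowed to be a \emph{difference} equation then rank two is enough \cite{ArBo,KNY,Rains}.

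It is thus natural to ask whether differential systems as large as $3,4,6$ are really needed. The classifications of Kostov \cite{Kostov} and Hiroe--Oshima \cite{HO} deal with systems whose entire moduli space is a surface. They do not settle the question, because a Lax pair may just sweep out a surface inside a moduli space of arbitrarily large dimension. We will answer it with no hypothesis on the moduli space.

\begin{thm}\label{thm: E}
Consider a difference Painlev\'e equation of type $E_6$, $E_7$ or $E_8$, with arbitrary parameters and any direction of translation. Every Lax pair for it of rank less than
$$3,\ 4\ \text{ or }\ 6\quad\text{respectively}$$
is fake. The spectral variable may lie on any algebraic curve, and the linear system may have any number of regular or irregular singularities.
\end{thm}

Off the affine root hyperplanes Boalch's systems are determined by their monodromy, so they are not fake and the bounds are attained. In \cite{Boalch} the three ranks arise from the McKay correspondence. Here they will arise as $1/(1-\lct)$, where $\lct$ is the log canonical threshold of the anticanonical curve of Sakai's surface.

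The same question makes sense for any star-shaped quiver, that is, for the Schlesinger transformations of Fuchsian systems of rank $m$ whose $i$th residue has eigenvalue multiplicities $m_{i1}\ge m_{i2}\ge\cdots$. The reflections of \cite[Theorem 1]{Boalch}, or equivalently Katz's algorithm \cite{Katz-rls}, lower the rank of a nonrigid irreducible system until
\begin{equation}\label{eq: reduced}
\sum_i\,(m-m_{i1})\ \ge\ 2m .
\end{equation}
Our second result says that no other construction of Fuchsian systems can lower it any further.

\begin{thm}\label{thm: star}
Suppose that the $m_{ij}$ have no common factor and satisfy \eqref{eq: reduced}, and let $\sigma$ be any non-scalar Schlesinger transformation of systems of this type. Consider a Lax pair for $\sigma$, on any curve, which has regular singularities and depends rationally on the exponents. If its rank is less than $m$ then, for very general exponents, the semisimplification of its monodromy is independent of the dependent variables.
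\end{thm}

Two questions are left open. We do not treat irregular Lax pairs in the setting of Theorem \ref{thm: star} when the phase space has dimension greater than two, and we do not classify the Lax pairs of minimal rank.

Both proofs study how the linear system degenerates at the boundary of the phase space. The degeneration is measured by the slope of a Newton polygon, as in the theory of differential modules over valued fields \cite[Chapter 6]{Kedlaya}. The slope is bounded above because the Hamiltonians of the autonomous limit do not deform to functions on the phase space, a phenomenon familiar from Arinkin's work on Painlev\'e VI \cite{Arinkin}. For Theorem \ref{thm: star} we also use the Deligne--Simpson degeneration of connections to Higgs bundles \cite{Simpson-hodge}, and the cyclic Higgs bundles which Simpson \cite{Simpson-katz} constructed in the range \eqref{eq: reduced}.

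\vspace{3mm}

The article is organised as follows. Section \ref{sn: slopes} sets up Lax pairs and their slopes, with Painlev\'e VI as an example. Section \ref{sn: sakai} contains what we need about Sakai's surfaces, and section \ref{sn: divisor} proves Theorem \ref{thm: E}. Section \ref{sn: star} describes the boundary of the phase space for a general star-shaped quiver, and section \ref{sn: wkb} proves Theorem \ref{thm: star}. The appendix shows that a Lax pair which degenerates nowhere on a Sakai surface is fake.

\section{Lax pairs and their slopes}\label{sn: slopes}

Let $k\supset\IC$ be an algebraically closed field. It contains the parameters and the independent variable, and their occurrence in the Lax pair is not restricted in any other way. Let $X$ be a smooth irreducible variety over $k$, and let $\sigma$ be an automorphism of the scheme $X$ covering an automorphism of $k$ over $\IC$. The dependent variables are generators of $k(X)$.

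Let $C$ be a smooth projective complex curve and $z$ a nonconstant rational function on it. Put $K=k(C)$, and write $K(X)$ for the function field of $X_K$. Then $\partial=d/dz$ is a derivation of the structure sheaf of $X_K$ which kills $k(X)$, and we let $\sigma$ act trivially on $C$. A Lax pair is a solution of \eqref{eq: lax} with $A\in\mathfrak{gl}_n(K(X))$ and $R\in\GL_n(K(X))$. We write $\cV$ for $K(X)^n$ equipped with $\nabla=\partial-A$.

A prime divisor of $X_K$ will be called \emph{good} if $\cV$ has a $\nabla$-stable lattice over its local ring, and \emph{bad} otherwise. Divisors not defined over $k$ are included. Such a divisor is a point of $C$ moving with the dependent variables, and it is good if that point is at worst an apparent singularity.

\begin{lem}\label{lem: bad}
A Lax pair has finitely many bad divisors, and $\sigma$ permutes them.
\end{lem}
\begin{proof}
Each bad divisor is a pole of $A$. By \eqref{eq: lax} the semilinear bijection $v\mapsto R^{-1}\sigma(v)$ of $\cV$ commutes with $\nabla$, so it takes stable lattices to stable lattices.
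\end{proof}

We will repeatedly glue lattices, as follows. Suppose a vector space over the function field of a regular scheme has an operator $\delta$, obeying the Leibniz rule for a regular vector field, and that there is a $\delta$-stable lattice at each prime divisor. Choose such lattices, all but finitely many being spanned by one fixed basis. They are the localisations of a $\delta$-stable reflexive sheaf, which we call a \emph{model}. In dimension two a model is locally free.

Now choose a cyclic vector $v\in\cV$, with
$$\nabla^nv+a_1\nabla^{n-1}v+\cdots+a_nv=0.$$
Let $Z$ be a prime divisor, defined over $k$, on a smooth variety whose function field contains $k(X)$. The \emph{slope} along $Z$ is
$$\mu_Z=\max\Bigl(0,\ \max_{1\le j\le n}\frac{-\ord_Z a_j}{j}\Bigr).$$
After adjoining a root of a local equation of $Z$, there is a function $h$ with $\ord_Zh=\mu_Z$ and $\partial h=0$. The vectors $(h\nabla)^iv$, $0\le i<n$, then span a lattice stable under $h\nabla$, the \emph{companion lattice}. In particular $Z$ is good if $\mu_Z=0$. If $\mu_Z>0$ then $h\nabla$ acts linearly on this lattice modulo $h$, with characteristic polynomial
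\begin{equation}\label{eq: charpoly}
\xi^n+ha_1\,\xi^{n-1}+\cdots+h^na_n \pmod h .
\end{equation}

\begin{eg}
In the usual second order equation attached to Painlev\'e VI, the coefficient $a_2$ contains the Hamiltonian. The polar divisor of the Hamiltonian on Sakai's surface is the anticanonical divisor $D$, and one has $\sum\mu_ZZ=D/2$. We will see that for every Lax pair the slopes form a multiple of $D$, and that for $E_6,E_7,E_8$ this multiple is at most $D/3$, $D/4$, $D/6$.
\end{eg}

\section{Sakai's surfaces}\label{sn: sakai}

Here and in the next section $X=S$ is one of Sakai's surfaces over $k$, and $\sigma$ is a discrete Painlev\'e equation on it. We use only the following properties \cite{Sakai01}.

\noindent$\bullet$ $S$ is a smooth projective rational surface with an anticanonical divisor $D$ shaped like a Kodaira fibre. Thus $D$ is connected, is orthogonal to each of its components, and has a component of multiplicity one.

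\noindent$\bullet$ $h^0(S,jD)=1$ for all $j\ge0$. (This says that the equation is non-autonomous. For the additive types it follows from Sakai's condition $h^0(S,D)=1$, as $\Pic^0(D)\cong k$ has no torsion.)

\noindent$\bullet$ $\sigma$ acts on $\Pic(S)$ with infinite order.

\begin{lem}\label{lem: perp}
A class in $\Pic(S)$ with finite $\sigma$-orbit is orthogonal to $D$. An effective divisor $Z$ orthogonal to $D$ has $h^0(S,Z)=1$.
\end{lem}
\begin{proof}
If $\sigma^i$ fixes a class $Z$ with $Z\cdot D\neq0$, then it fixes the plane spanned by $Z$ and $D$, which has signature $(1,1)$. The orthogonal lattice is negative definite, so $\sigma$ has finite order, a contradiction.

For the second statement, $D$ is nef, so the moving part $Z'$ of $|Z|$ has $Z'\cdot D=0$ and $Z'^2\ge0$. By the Hodge index theorem it is proportional to $D$. No multiple of $D$ moves, so $Z'=0$.
\end{proof}

Since $\Pic(S_K)=\Pic(S)$, Lemmas \ref{lem: bad} and \ref{lem: perp} show that all the bad divisors of a Lax pair are orthogonal to $D$ and are defined over $k$. Let $Y\to S$ be a sequence of blow-ups, centred on $D$ and the bad divisors, which turns their union into a simple normal crossing divisor. Write $F=\sum f_ZZ$ for the pullback of $D$, and $K_{Y/S}=\sum k_ZZ$ for the relative canonical divisor. The log canonical threshold of $D$ is
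$$\lct=\min_{Z\subset F}\ (1+k_Z)/f_Z\ \le 1.$$
In the cases of interest it takes the following well-known values.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Symmetry & $D$ & $\lct$ & $1/(1-\lct)$\\\hline
$E_6$ & three curves through a point & $2/3$ & $3$\\
$E_7$ & two tangent curves & $3/4$ & $4$\\
$E_8$ & a cuspidal curve & $5/6$ & $6$\\\hline
\end{tabular}
\end{center}

The threshold determines how far the curve must be thickened to detect that its normal bundle is nontrivial.

\begin{lem}\label{lem: lct}
If $c>1-\lct$ and $e\ge1$ is an integer, then $\cO_Y(eF)$ is nontrivial on the subscheme $G=\lceil cF\rceil$. This remains true over any extension of $k$.
\end{lem}
\begin{proof}
We may assume $c\le1$. Then
$$K_Y+G\ \sim\ K_{Y/S}-\lfloor(1-c)F\rfloor ,$$
and the right-hand side is effective because $1-c<\lct$. By duality $H^2(Y,-G)\ne0$. As $H^2(Y,\cO_Y)=0$, it follows that $H^1(G,\cO_G)\ne0$.

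On the other hand Riemann--Roch gives $\chi(S,eD)=1$, while $h^0(S,eD)=1$ and $h^2(S,eD)=0$. So $H^1(Y,eF)=H^1(S,eD)=0$. Also $H^2(Y,eF-G)$ is dual to a subspace of $H^0(Y,K_{Y/S}-eF)=H^0(S,-eD)=0$. Therefore $H^1(G,\cO_G(eF))=0$, and $\cO_G(eF)\not\cong\cO_G$.
\end{proof}

\section{The slope divisor}\label{sn: divisor}

Given a Lax pair on $S$, define the effective $\IQ$-divisor
$$\Delta=\sum\mu_ZZ$$
on $Y$, summing over the components of the normal crossing divisor above. Then $\Delta\cdot F=0$, and every prime divisor of $Y_K$ outside the support of $\Delta$ is good.

The coefficients $a_j$ usually have further poles, at apparent singularities. The first step is to see that these do not affect their leading parts along $\Delta$.

\begin{lem}\label{lem: tau}
For $1\le j\le n$ the sheaf $\cO(\lfloor j\Delta\rfloor)/\cO(\lfloor (j-1)\Delta\rfloor)$ on $Y_K$ has a global section $\tau_j$ which equals the class of $a_j$ at the generic point of each component of $\Delta$.
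\end{lem}
\begin{proof}
Let $y\in Y_K$ be a closed point on $\Delta$. Let $Z_i$ be the one or two components of $\Delta$ through $y$, with local equations $x_i\in k(Y)$. Choose $q$ so that $q\Delta$ is integral. The ring $\cO'=\cO_y[x_i^{1/q}]$ is a regular local ring of dimension two, it is preserved by $\partial$, and it contains $h=\prod x_i^{\mu_{Z_i}}$.

Take a model over $\cO'$ for the operator $h\nabla$, using the companion lattice at the primes dividing $h$. This is possible since all other height one primes lie over good divisors. The model is free, so the characteristic polynomial of $h\nabla$ modulo $h$ has coefficients in $\cO'/h$. By \eqref{eq: charpoly} there is thus an element $b_j\in\cO'$ congruent to $h^ja_j$ modulo $h$ in the localisation at each prime dividing $h$.

Let $c_j\in K(Y)$ be the average of the Galois conjugates of $h^{-j}b_j$. It lies in $h^{-j}\cO'\cap K(Y)=\cO(\lfloor j\Delta\rfloor)_y$, and
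$$\ord_{Z_i}(c_j-a_j)\ge-(j-1)\mu_{Z_i}.$$
Any two of these local sections therefore differ by a section of $\cO(\lfloor (j-1)\Delta\rfloor)$ where both are defined. So they glue to give $\tau_j$.
\end{proof}

\begin{prop}\label{prop: bound}
If a Lax pair of rank $n$ has a bad divisor on $S_K$, then $\Delta=cF$ for a number $c$ with
$$1/n\ \le\ c\ \le\ 1-\lct .$$
\end{prop}
\begin{proof}
The hypothesis implies $\Delta\ne0$. Let $Z$ be any component of $\Delta$, and choose $j$ with $\ord_Za_j=-j\mu_Z$. Then $j\mu_Z$ is an integer larger than $(j-1)\mu_Z$, so $\tau_j$ restricts to a nonzero section of $\cO(\lfloor j\Delta\rfloor)|_Z$. The effective divisor $j\Delta-\lfloor j\Delta\rfloor$ does not contain $Z$, and hence
\begin{equation}\label{eq: nef}
0\ \le\ \lfloor j\Delta\rfloor\cdot Z\ \le\ j\Delta\cdot Z .
\end{equation}
Thus $\Delta^2\ge0$. Since $\Delta\cdot F=F^2=0$, the Hodge index theorem shows that $\Delta$ is numerically equivalent to $cF$ for some rational $c>0$. The surface is rational and no multiple of $F$ moves, so $\Delta=cF$.

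Now $\Delta\cdot Z=0$, and both inequalities in \eqref{eq: nef} are equalities. The second says that $j\mu_{Z'}$ is an integer for each component $Z'$ meeting $Z$. The first says that $\tau_j$ has no zero on $Z$. In particular it does not vanish at $Z\cap Z'$, so $\ord_{Z'}a_j=-j\mu_{Z'}$.

As $F$ is connected, the same $j$ works for all its components. Thus $j\Delta$ is integral, and looking at a component of multiplicity one shows that $e=jc$ is a positive integer. This gives $c\ge1/j\ge1/n$. Moreover $\tau_j$ is a nowhere vanishing section of $\cO(eF)$ on the subscheme
$$j\Delta-\lfloor(j-1)\Delta\rfloor=\lceil cF\rceil .$$
By Lemma \ref{lem: lct}, $c\le1-\lct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: E}]
By the table and Proposition \ref{prop: bound}, a Lax pair of rank less than $3$, $4$ or $6$ has no bad divisor on $S_K$. By Proposition \ref{prop: fake} of the appendix it is fake.
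\end{proof}

\section{Star-shaped quivers and Higgs bundles}\label{sn: star}

Fix distinct points $p_1,\ldots,p_N\in\IP^1$ and partitions $m=\sum_jm_{ij}$ as in Theorem \ref{thm: star}. Put
$$\h=\Bigl\{\la=(\la_{ij})\ \Bigm|\ \sum m_{ij}\la_{ij}=0\Bigr\},\qquad \Omega=\Omega^1_{\IP^1}(p_1+\cdots+p_N).$$
Let $\M^*(\la)$ be the moduli space of Fuchsian systems whose residue at $p_i$ is semisimple, with eigenvalues $\la_{ij}$ of multiplicities $m_{ij}$. For generic $\la$ it is a nonempty, smooth, irreducible quiver variety \cite{CB01,CB03}, of dimension
$$2d=(N-2)m^2-\sum m_{ij}^2+2\ \ge\ 2 .$$
An integer point $\nu\in\h$ defines a Schlesinger transformation $\sigma$, mapping $\M^*(\la)$ birationally to $\M^*(\la+\nu)$. It is \emph{scalar} if $\nu_{ij}$ depends only on $i$. We fix a non-scalar $\nu$. The Lax pairs of Theorem \ref{thm: star} are those whose entries are rational functions on the product of $C$ with the total space of the family $\M^*(\la)$.

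The role of the anticanonical curve will now be played by a space of Higgs bundles with nilpotent residues.

\ 

\noindent{\bf A cyclic Higgs bundle.}
Following \cite{Simpson-katz}, take a sum of line bundles $E=\bigoplus_{s\in\IZ/m}L_s$ with a Higgs field made of nonzero maps $L_s\to L_{s+1}\otimes\Omega$. These maps have $m(N-2)$ zeros in total, which may be prescribed freely by choosing the degrees of the $L_s$. Condition \eqref{eq: reduced} says that $\sum m_{i1}\le m(N-2)$. So we can make exactly $m_{i1}$ of the maps vanish at $p_i$, spaced so that the Jordan blocks of the residue form the partition dual to $(m_{ij})_j$. The kernels of the powers of the residue then give a flag at $p_i$ with graded pieces of dimensions $m_{ij}$.

This parabolic Higgs bundle has $m$ distinct eigenvalues at a general point. Because of the grading, its isomorphism class is unchanged when the Higgs field is multiplied by an $m$th root of unity. It is semistable for any parabolic weights: its Harder--Narasimhan filtration is graded by uniqueness, and it has no proper nonzero graded Higgs subbundle.

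\ 

\noindent{\bf The moduli spaces.}
Choose integers $\nu^0_{ij}$ with $\sum m_{ij}\nu^0_{ij}=-\deg E$. For $(\hbar,\la)\in\IC\times\h$ consider bundles of the same rank and degree as $E$, with flags of the same types and a logarithmic $\hbar$-connection. The residue at $p_i$ is required to preserve the flag and to act on its $j$th graded piece by $\la_{ij}+\hbar\nu^0_{ij}$. Since the $m_{ij}$ are coprime, we may choose parabolic weights for which semistability implies stability. We will use the following standard facts (see \cite{Simpson-hodge,Yokogawa,Alfaya,InabaSaito} for the moduli spaces and \cite{Bottacin,Markman} for the Poisson geometry).

\noindent$\bullet$ The stable objects have a fine quasi-projective moduli space $\M$, on which $\IC^*$ acts by scaling. It is smooth over $\IC\times\h$: the obstruction space is one-dimensional, detected by the trace, and the obstruction vanishes by the Fuchs relation.

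\noindent$\bullet$ On $\cN=\{\hbar=0\}\subset\M$ the Hitchin map, recording $\la$ and the characteristic polynomial, is proper.

\noindent$\bullet$ The fibres $\cN_\la$ of $\cN\to\h$ are symplectic of dimension $2d$, and the components of the Hitchin map Poisson commute. The symplectic form of $\cN_0$ has weight one.

Over the local ring of $\IC\times\h$ at the generic point of $\{\hbar=0\}$, all objects are irreducible and nonresonant. There the Hecke modifications along the eigenspaces of the residues are isomorphisms of moduli spaces. They identify $\M$ with its degree zero version, which contains the spaces $\M^*(\la)$, and they make $\sigma$ an automorphism covering $(\hbar,\la)\mapsto(\hbar,\la+\hbar\nu)$.

\ 

\noindent{\bf Generic residues.}
Take $\la$ generic. Complete the total space of $\Omega$ by a section $B_0$ at infinity and blow up the points $(p_i,\la_{ij})$. This gives a rational surface $T$ with exceptional curves $\Eps_{ij}$. If $B_i$ is the strict transform of the fibre over $p_i$, then $B=2B_0+\sum B_i$ is anticanonical.

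Semisimplicity of the residues says that the spectral sheaf \cite{BNR} of a point of $\cN_\la$ lifts to $T$. Its support $\Sigma$ is disjoint from $B$ and has arithmetic genus $d$. Every member of $|\Sigma|$ disjoint from $B$ is integral, since a proper factor of its equation would give an extra relation among the $\la_{ij}$ by the residue theorem. These members form an affine space $\cA$, and $\cN_\la\to\cA$ is the family of their compactified Jacobians. The latter are irreducible \cite{AIK}, and so $\cN_\la$ and $\cN$ are irreducible. From now on $\M$ denotes the component containing $\cN$.

By adjunction $|\Sigma|$ cuts out the complete canonical system on $\Sigma$. Thus it defines a morphism $\phi:T\to\IP^d$, and its general member is smooth. On the Jacobian of such a member, $\sigma$ is translation by the class $t_\nu$ of $\pm\sum\nu_{ij}\Eps_{ij}|_\Sigma$.

\begin{lem}\label{lem: jac}
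Let $\Sigma$ be the generic spectral curve, over the field $\IC(\cA)$. The Galois invariant part of the N\'eron--Severi group of $\Jac\Sigma$ has rank one, and $t_\nu$ generates a Zariski dense subgroup of $\Jac\Sigma$.
\end{lem}
\begin{proof}
The first claim is clear if $d=1$. For $d\ge2$ we use a classical argument with correspondences (cf.\ \cite{CvdG}). The triples consisting of a member of $|\Sigma|$ and two points on it with distinct images under $\phi$ form a projective bundle over an open subset of $T\times T$. Also $\Pic(T\times T)=\Pic(T)^2$. So $\Pic(\Sigma\times\Sigma)$ is generated by pullbacks from the factors and by the curves of pairs identified by the canonical map. These curves are the diagonal and possibly the graph of a hyperelliptic involution. Hence all endomorphisms of $\Jac\Sigma$ defined over $\IC(\cA)$ are scalar, which gives the claim.

In particular $\Jac\Sigma$ is simple over $\IC(\cA)$, and it remains to see that $t_\nu$ has infinite order. The map $\phi$ contracts $B$ to a point $o$. By \eqref{eq: reduced} the system $|\Sigma|$ contains
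$$mB_0+\sum_i m_{i1}B_i+\sum_{i,j}(m_{i1}-m_{ij})\Eps_{ij}+\Bigl(m(N-2)-\sum_i m_{i1}\Bigr)\cdot(\text{a fibre}).$$
This member contains $\phi^{-1}(o)$, and its components outside $B$ all meet $\Sigma$. So the only curves in $\phi^{-1}(o)$ are the components of $B$.

The universal curve over $\cA$ is a bundle of affine spaces over $T\setminus\phi^{-1}(o)$. Its fibres over $\cA$ are integral and $\Pic(\cA)=0$. Therefore $\Pic(T\setminus B)$ injects into the Picard group of the generic curve. Finally $\sum\nu_{ij}\Eps_{ij}$ is a rational combination of the classes of $B_0,\ldots,B_N$ only if $\nu$ is scalar.
\end{proof}

\noindent{\bf Nilpotent residues.}
The Hitchin map is proper and $\IC^*$ contracts its target. So $\cN$ and $\cN_0$ both have the cohomology of the nilpotent cone, and the restriction $H^*(\cN)\to H^*(\cN_0)$ is an isomorphism. In particular $\cN_0$ is connected.

The nilpotent cone is compact and $\IC^*$-invariant, and the symplectic form has positive weight, so the cone is isotropic. By semicontinuity all Hitchin fibres have dimension $d$. Put $\cB=\Spec\cO(\cN_0)$. By the Liouville theorem the map $\pi:\cN_0\to\cB$ is smooth over a dense smooth open set $\cB^\circ$, and its fibres $J$ there are abelian varieties of dimension $d=\dim\cB$. We will shrink $\cB^\circ$ when necessary. Fix an ample class $H$ on $\M$.

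\begin{lem}\label{lem: J}
{\rm i)} Every monodromy invariant divisor class on $J$ is numerically a multiple of $H$.

{\rm ii)} Let $\cZ\subset\M$ be an effective divisor which does not contain $\cN$, and suppose $\cZ\cap\cN_\la$ is $\sigma$-invariant for generic $\la$. Then $\cZ\cdot H^{d-1}\cdot J=0$.
\end{lem}
\begin{proof}
The Stein factorisation of the Hitchin map of $\cN$ has $J$ as the support of one of its fibres, and $\Jac\Sigma$ as its general fibre. These have the same dimension, so the homology class of $\Jac\Sigma$ in $\cN$ is a positive multiple of that of $J$. By Lemma \ref{lem: jac} an invariant divisor misses the general $\Jac\Sigma$. This proves ii).

For i), a multiple of the given class is the restriction of a divisor class on $\cN_0$. This extends to a rational Hodge class $\alpha\in H^2(\cN)$, because restriction is an isomorphism of mixed Hodge structures. By Lemma \ref{lem: jac} we may subtract a multiple of $H$ so that $\alpha$ vanishes on $\Jac\Sigma$. Then $\alpha\cdot H^{d-1}\cdot J=0$, and also $\alpha^2\cdot H^{d-2}\cdot J=0$ if $d\ge2$. The Hodge index theorem gives $\alpha|_J=0$.
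\end{proof}

\section{Semiclassical limits of Lax pairs}\label{sn: wkb}

Consider a Lax pair as in Theorem \ref{thm: star}. Fix $\la\in\h$ generic over a countable field of definition of all our data, and let $\cX\to\IC$ be the part of $\M$ over the line $\{(\hbar,\hbar\la)\}$. This is a smooth family. Its fibre over $\hbar=0$ is $\cN_0$, and scaling identifies all the other fibres with a moduli space of connections $\M(\la)\supset\M^*(\la)$.

The Kodaira--Spencer class of $\cX$ gives a linear map between bundles of rank $d$ on $\cB^\circ$,
$$\kappa:\Omega^1_{\cB^\circ}\longrightarrow R^1\pi_*\cO .$$
For a function $f$ on an open subset of $\cB^\circ$, the class $\kappa(df)$ is the obstruction to extending $\pi^*f$ to first order in $\hbar$. We will first relate $\kappa$ to eigenvalues.

Let $\mu>0$ be rational and adjoin $t=\hbar^{1/q}$, where $q\mu\in\IZ$. Let $V$ be a reflexive sheaf on the product of a neighbourhood of $\pi^{-1}(\cB^\circ)$ with a dense open set $C^\circ\subset C$ on which $z$ is \'etale. Suppose $V$ has an operator $\delta$ with
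$$\delta(fv)=f\delta(v)+\hbar^\mu(\partial f)v .$$
Modulo $t$ this operator is linear. The coefficients of its characteristic polynomial are regular, so they are functions on $\cB^\circ\times C^\circ$. Each irreducible factor, of multiplicity $r$ say, has a root $\xi$ defined on a dense affine open subset $W$ of its zero locus. We take $W$ \'etale over $\cB^\circ\times C^\circ$, and so small that $\xi$ never meets the other roots. Write $W_b$ for the curve over $b\in\cB^\circ$, and $d_\cB\xi$ for the differential of $\xi$ at fixed $z$. The determinant of the generalised $\xi$-eigenspace is classified by a map $\iota$ from $W$ to the relative Picard scheme of $\pi$. Its derivative $\partial\iota$ takes values in $R^1\pi_*\cO$.

\begin{lem}\label{lem: wkb}
With a suitable choice of the sign of $\kappa$,
$$r\,\kappa(d_\cB\xi)=\begin{cases}0&\text{if }\mu>1,\\ \partial\iota&\text{if }\mu=1,\\ \partial\eta&\text{if }\mu<1,\end{cases}$$
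where $\eta$ is an algebraic section over $W$ of the pullback of $R^1\pi_*\cO$.
\end{lem}
\begin{proof}
Complete along $t=0$ and pass to the \'etale cover with special fibre $\cN_0\times_\cB W$. Locally choose a lift $\tilde\xi$ of $\xi$ and put $\theta=\delta-\tilde\xi$. On $V/tV$ this is the direct sum of a nilpotent operator and a bijective one. Hence the same holds on $V/t^iV$ for all $i$. Both summands are stable under multiplication by functions, since $[\theta,f]=\hbar^\mu\partial f$ shows that $\operatorname{ad}\theta$ is nilpotent on functions modulo $t^i$. They are therefore $\delta$-stable and independent of $\tilde\xi$.

In the limit we obtain a global $\delta$-stable summand of rank $r$. Its determinant $L$ is a line bundle, as our formal scheme is regular. In local trivialisations with transition functions $g_{ab}$, the operator induced on $L$ is $\hbar^\mu\partial+\alpha_a$, where
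\begin{equation}\label{eq: cocycle}
\alpha_a\equiv r\xi\pmod t,\qquad \alpha_a-\alpha_b=\hbar^\mu\,\partial\log g_{ab}.
\end{equation}

Modulo $\hbar=t^q$ the deformation of the special fibre is trivial. If $f$ is a function modulo $t^q$ with constant term $f_0$, the obstruction to lifting it modulo $t^{q+1}$ is $\kappa(d_\cB f_0)$. If $\mu>1$ the $\alpha_a$ agree modulo $t^{q+1}$, so the obstruction for $r\xi$ vanishes. If $\mu=1$ they agree modulo $t^q$, and the obstruction is the class of $\partial\log g_{ab}$ modulo $t$. This is $\partial\iota$.

Suppose $\mu<1$ and put $s=q(1-\mu)$, so that $0<s<q$. Modulo $t^q$ the bundle $L$ is classified by $\iota+\exp(\sum_{0<i<q}t^i\eta_i)$, for some sections $\eta_i$ of $R^1\pi_*\cO$ over $W$. Thus the class of $\partial\log g_{ab}$ is $\partial\iota+\sum t^i\partial\eta_i$. By \eqref{eq: cocycle} it vanishes modulo $t^s$. So we can write
$$\partial\log g_{ab}=\beta_a-\beta_b+t^s\gamma_{ab},$$
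where $\gamma_{ab}$ modulo $t$ represents $\partial\eta_s$. The functions $\alpha_a-\hbar^\mu\beta_a$ lift $r\xi$ and have differences $\hbar\gamma_{ab}$. The obstruction is therefore $\partial\eta_s$.
\end{proof}

Suppose $\mu=1$. Completing the curves $W_b$, pushing them forward by $\iota$ and summing over all the irreducible factors gives a one-cycle in $\Pic(J)$. After translation to the identity component, its class in $H_2(\Pic^0J)=H^2(J)$ is of type $(1,1)$ and monodromy invariant. By Lemma \ref{lem: J} it equals $\gamma(V)H$, for some $\gamma(V)\ge0$ independent of the general point $b$. So every invariant one-form $\omega$ on $\Pic(J)$ satisfies
\begin{equation}\label{eq: norm}
\sum_W\int_{W_b}|\iota^*\omega|^2=\gamma(V)\,\|\omega\|^2,
\end{equation}
where the norm is the one defined by $H$. This applies in particular to the universal $\hbar$-connection $U$ on $\cX\times\IP^1$.

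\begin{lem}\label{lem: kappa}
We have $\gamma(U)>0$, and $\kappa$ is generically an isomorphism. Any germ of holomorphic function on $\cX$ along a general $J$ is a function of $\hbar$ alone.
\end{lem}
\begin{proof}
The spectral curve of a general point of $\cN_0$ is reduced, since that of the cyclic Higgs bundle is. The residues are nilpotent, so $\xi\,dz$ is a nonzero holomorphic form on its normalisation. Thus some component has positive genus. Tensoring with line bundles in the identity component of the Picard group of the spectral curve preserves $J$. On that component it changes the eigenline bundle by an arbitrary point of the Jacobian.

If $\iota$ were constant on the component, the seesaw principle would make the eigenline bundles of all points of $J$ isomorphic over a fixed dense open subset of it. That allows only countably many line bundles. Hence $\gamma(U)>0$.

If $\omega$ annihilates the image of $\kappa$, then $\iota^*\omega=0$ by Lemma \ref{lem: wkb}, and $\omega=0$ by \eqref{eq: norm}. So $\kappa$ is surjective, and hence bijective. Finally a holomorphic function near $J$ restricts on $\cN_0$ to some $\pi^*f$ with $\kappa(df)=0$, so $f$ is constant. Subtract it, divide by $\hbar$, and repeat.
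\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: star}]
We apply section \ref{sn: slopes} to the generic fibre of $\M|_{\hbar=1}\to\h$. Let $Z$ be a $\sigma$-invariant effective divisor on it, and $\cZ\subset\M$ the closure of its $\IC^*$-orbit. The restriction of $\cZ$ to $\cX$ is a multiple of the principal divisor $\cN_0$ plus an effective divisor $Z'$ not containing $\cN_0$. By Lemma \ref{lem: J}, $Z'$ has degree zero on a general $J$, and so misses it.

This has two consequences. First, a $\sigma$-invariant rational function has an invariant polar divisor, so it becomes regular near $J$ when multiplied by a power of $\hbar$. By Lemma \ref{lem: kappa} it is constant on $\M(\la)$. This applies to the symmetric functions of the finite values of $z$ at the non-apparent singularities of $\cV$. These singularities therefore do not move with the dependent variables. Second, by Lemma \ref{lem: bad}, all bad divisors of the pullback of $\cV$ to $\cX$ miss a general $J$, except possibly $\cN_0$ itself.

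Let $\mu$ be the slope along $\cN_0$. We obtain a model $V$ for $\delta=\hbar^\mu\nabla$ near $\pi^{-1}(\cB^\circ)\times C^\circ$, using the companion lattice along $\cN_0$.

If $\mu=0$ then $V$ has a connection along $C^\circ$. The traces of its monodromy are holomorphic where $V$ is locally free, and so near $J$ by Hartogs' theorem. By Lemma \ref{lem: kappa} they are constant on $\M(\la)$, which is the conclusion of the theorem. It remains to show that $\mu>0$ forces $n\ge m$.

Suppose then that $\mu>0$. By \eqref{eq: charpoly} the coefficients $c_j=(\hbar^{j\mu}a_j)|_{\cN_0}$ of the characteristic polynomial are not all zero, and $c_j$ has weight $j\mu$. So there is a nonzero root $\xi$, and all the roots satisfy
\begin{equation}\label{eq: euler}
\langle d_\cB\xi,\epsilon\rangle=\mu\,\xi ,
\end{equation}
where $\epsilon$ is the vector field generating the $\IC^*$ action on $\cB$. Define the invariant one-form $\omega_\epsilon=\langle\kappa^{-1}(\,\cdot\,),\epsilon\rangle$ on $\Pic(J)$. There are three cases.

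\noindent$\bullet$ $\mu>1$. Lemmas \ref{lem: wkb} and \ref{lem: kappa} give $d_\cB\xi=0$, contradicting \eqref{eq: euler}.

\noindent$\bullet$ $\mu<1$. Now $r\mu\,\xi=\partial\,\omega_\epsilon(\eta)$, so $\xi\,dz$ is the differential of a rational function on $W_b$. Let $\zeta$ be a local coordinate at any point $p\in C$. Since the singularities are regular, there is a lattice along $\cX\times\{p\}$ stable under $\zeta\nabla_{d/d\zeta}$. We therefore have a free model for $\hbar^\mu\zeta\nabla_{d/d\zeta}$ at the generic point of $\cN_0\times\{p\}$, and its eigenvalue $\zeta\xi\,dz/d\zeta$ is integral there. Thus $\xi\,dz$ has at most simple poles on the completion of a general $W_b$. Being exact, it vanishes, a contradiction.

\noindent$\bullet$ $\mu=1$. Now $r\,\xi\,dz=\iota^*\omega_\epsilon$ for each root. The same formula holds for the eigenvalues $\xi_U$ of the universal Higgs field. By \eqref{eq: norm} we have $\gamma(V)>0$, and for all general $b$
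\begin{equation}\label{eq: compare}
\int_C\ \sum_{\xi}r^2|\xi\,dz|^2=\frac{\gamma(V)}{\gamma(U)}\int_{\IP^1}\sum_{\xi_U}|\xi_U\,dz|^2 ,
\end{equation}
the sums being over the distinct roots. Up to factors depending only on $n$, the left-hand side is $\sum_j\int_C|c_j\,dz^j|^{2/j}$. As $b$ varies, the forms $c_j\,dz^j$ span a finite-dimensional space, on which $(\int_C|\cdot|^{2/j})^{j/2}$ is equivalent to a norm. The same applies to the right-hand side.

The right-hand side of \eqref{eq: compare} is thus locally bounded on $\cN_0$, so the $c_j$ extend regularly over all of $\cN_0$. It is also bounded away from zero near the cyclic Higgs bundle, so some $c_j$ is nonzero at that point. But $c_j$ has weight $j$ and the point is fixed by the $m$th roots of unity. Hence $m$ divides $j$, and $n\ge j\ge m$.
\end{proof}

\begin{rmk}
Regularity of the singularities was used only to exclude $0<\mu<1$. For surfaces, Proposition \ref{prop: bound} covers this range too.
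\end{rmk}

\appendix
\section{Fake Lax pairs}

We return to the surface $S$ of section \ref{sn: sakai}, in order to complete the proof of Theorem \ref{thm: E}.

\begin{prop}\label{prop: fake}
Suppose a Lax pair has no bad divisor on $S_K$. Then the systems $\partial-A(x)$, for $x$ in a dense open subset of $S(k)$, are all gauge equivalent over $K$.
\end{prop}
\begin{proof}
There is a $\nabla$-stable model on the projective surface $S_K$. After twisting by an ample line bundle defined over $k$, it is generated by its global sections. These form a finite-dimensional differential module $\cV_0$ over $K$ which spans $\cV$.

Let $L$ be the universal Picard--Vessiot extension of $K$, with Galois group $G$ \cite[Chapter 10]{vdPS}. By its uniqueness $\sigma$ extends to $L$. The constants of $L(S)$ are $k(S)$. Choose a fundamental matrix $\Psi\in\GL_n(L(S))$ of $\cV$ whose columns come from solutions of $\cV_0$, and put
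$$\rho(g)=\Psi^{-1}g(\Psi)\in\GL_n(k(S)),\qquad g\in G .$$
The solutions of $\cV_0$ form a finite-dimensional $G$-stable $k$-vector space, so the $k$-span $\Lambda$ of $\rho(G)$ is finite-dimensional. By \eqref{eq: lax} we have $\sigma(\Psi)=R\Psi P^{-1}$ with $P\in\GL_n(k(S))$, and hence $\sigma(\Lambda)=P\Lambda P^{-1}$.

Regard a basis $M=(M_1,\ldots,M_s)$ of $\Lambda$ as a rational map from $S$ to $s$-tuples of matrices. Let $\mathcal{Y}$ be the closure of the set of all simultaneous conjugates of its values. We claim that $\GL_n$ has a dense orbit in the irreducible variety $\mathcal{Y}$.

If not, Rosenlicht's theorem gives a nonconstant invariant rational function $p/q$ on $\mathcal{Y}$, where $p,q$ are polynomials. There is then a nonconstant $u\in k(S)$ with
$$u=p(gMg^{-1})/q(gMg^{-1})$$
identically in $g\in\GL_n$. Apply $\sigma^i$ to this identity. The tuple $\sigma^i(M)$ is conjugate over $k(S)$ to another basis of $\Lambda$, and the conjugating matrix may be absorbed in $g$. Taking $g$ to be a general point of $\GL_n(k)$, we see that each $\sigma^i(u)$ is a ratio of two elements of a fixed finite-dimensional subspace of $k(S)$.

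The polar divisors of the $\sigma^i(u)$ thus have bounded degree, and so lie in finitely many classes. By Lemma \ref{lem: perp} the polar divisor of $u$ has $h^0=1$. This is impossible for nonconstant $u$, and the claim follows.

Consequently, for $x,x'$ in a dense open subset of $S(k)$, the matrix $\Psi$ specialises at $x$ and $x'$, and the representations $\rho_x,\rho_{x'}$ of $G$ satisfy $\rho_{x'}=c\rho_xc^{-1}$ for some $c\in\GL_n(k)$. Then $\Psi(x')\,c\,\Psi(x)^{-1}$ is fixed by $G$. It lies in $\GL_n(K)$ and is the desired gauge transformation.
\end{proof}

\end{document}
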